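# Presymplectic convexity without cleanness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lin and Sjamaar proved Kirwan's convexity theorem for clean Hamiltonian actions on presymplectic manifolds. We remove the cleanness hypothesis. Convexity and connectedness of the fibres follow from an index condition on an open dense set. Polyhedrality and openness follow if, in addition, the components of the moment map are Morse–Bott with transversely symplectic critical manifolds. No group needs to act, and the isotropy need not be compact or linearizable. In particular, the convexity theorem holds for every Hamiltonian action with proper moment map when the null foliation is Riemannian.

## 1. Introduction

Let $G$ be a compact connected Lie group. Identify $\mathfrak g^*$ with $\mathfrak g$ by an invariant inner product, fix a closed Weyl chamber $C\subset\mathfrak t$, and let $q:\mathfrak g\to C$ send each element to its conjugate in $C$. Let $X$ be a connected manifold with a closed 2-form $\omega$ of constant rank. For $\Phi:X\to\mathfrak g$ put
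$$\Phi^\xi=\langle\Phi,\xi\rangle,\qquad \phi=q\circ\Phi,\qquad \Delta=\phi(X),\qquad \mathfrak h_x=\{\xi\in\mathfrak g: d_x\Phi^\xi=0\}.$$

### Previous results

Suppose that $\Phi$ is the moment map of a Hamiltonian $G$-action. Let $\mathfrak n_x$ consist of the $\xi$ for which $\Phi^\xi$ is locally constant near $G\cdot x$. The action is *clean at $x$* if $\mathfrak h_x=\mathfrak g_x+\mathfrak n_x$ [LS, Lemma 2.6.4]. The *null subgroup* $N$ is the connected subgroup with Lie algebra $\mathfrak n=\{\xi:\Phi^\xi\text{ is constant}\}$.

**Theorem (Lin–Sjamaar [LS, Theorem 2.2]).** *If the action is clean and $\Phi$ is proper, then the fibres of $\Phi$ are connected, $\Delta$ is a closed convex polyhedral set, and $\phi:X\to\Delta$ is open. Moreover $\Delta$ is rational if and only if $N$ is closed.*

Here "rational" means that the normal vectors can be chosen in $\ker(\exp|_{\mathfrak t})$. Openness must be understood for $\phi$, since it fails for $\Phi$ even in the symplectic case [Kn, §2].

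This extends the symplectic theorems [At, GS, Ki] and results of Prato, He and Ishida [Pr, He, Is]. Ratiu and Zung [RZ] independently treated flat torus actions, which are clean. The theorem has since been transferred to stacks [HS] and cosymplectic groupoids [LV]. The cosymplectic actions of [MN] are also clean. For Riemannian null foliations, Lin and Wang [LW] developed equivariant Morse theory and proved Kirwan surjectivity and injectivity. To my knowledge, cleanness has remained the weakest hypothesis for presymplectic convexity. Some hypothesis is necessary [LS, §4.2].

### New results

Call a smooth map $\Phi:X\to\mathfrak g$ a *transverse moment map* if $d\Phi$ vanishes on $\ker\omega$ and
$$\iota(v)\omega=d_x\Phi^\xi\quad\Longrightarrow\quad d_x\Phi(v)=[\xi,\Phi(x)]\qquad(v\in T_xX).$$
The moment map of a Hamiltonian $G$-action is an example. So is that of a Hamiltonian action of $\mathfrak g$ by transverse vector fields. From now on $\Phi$ is a transverse moment map.

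**Definition.** $\Phi$ is *Bott at $x$* if, for every $\xi\in\mathfrak h_x$:

- the critical set of $\Phi^\xi$ is a submanifold near $x$, whose tangent space at $x$ is the kernel of the Hessian;
- this kernel projects onto a symplectic subspace of $T_xX/\ker\omega_x$.

It is *even Bott at $x$* if these Hessians also have even index. If no point is named, the condition is meant at every point.

**Theorem A.** *Let $\Phi$ be proper and even Bott.*

1. *The fibres of $\Phi$ are connected.*
2. *$\Delta=\Phi(X)\cap C$ is closed and convex. Near $\phi(x)$ it coincides with a convex polyhedral cone $\Delta_x$, given by (6.1) in terms of the 2-jet of $\Phi$ at $x$. If $X$ is compact, $\Delta$ is a polytope.*
3. *The map $\phi:X\to\Delta$ is open. More precisely, given a metric on $X$ and a point $x$, there is $c>0$ such that for all small $r$*
$$\phi(B(x,r))\supset\Delta\cap B(\phi(x),cr^2).\tag{1.1}$$
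4. *Suppose that $\Phi$ comes from a $G$-action that is clean at one point of each nonempty fibre of $\phi$. (For compact $X$, one point over each vertex suffices.) Then $\Delta$ is rational if and only if $N$ is closed.*

Clean actions are even Bott ([LS, Theorem 3.4.6], or Lemma 2.1 below). So Theorem A contains the Lin–Sjamaar theorem, and Section 8 shows that it is strictly stronger.

**Corollary B.** *If the null foliation is Riemannian, then conclusions 1–3 hold for every Hamiltonian $G$-action with proper moment map. They also hold for every isometric transverse Hamiltonian $\mathfrak g$-action with proper moment map.*

Convexity itself needs much less. We show in Proposition 2.3 that there is always an open face $\sigma$ of $C$ such that $X_\sigma=\phi^{-1}(\sigma)$ is open, dense and connected, and $\phi$ is smooth on $X_\sigma$. For $\xi\in\mathfrak t$ write $\phi^\xi=\langle\phi,\xi\rangle|_{X_\sigma}$, and consider the following condition.

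> **(H)** For every $\xi\in\mathfrak t$ and every critical point $x$ of $\phi^\xi$, either $x$ is a local minimum, or the Hessian of $\phi^\xi$ has index at least 2 on $\ker d_x\phi$.

**Theorem C.** *Let $\Phi$ be proper and satisfy (H). Then $\Delta$ is closed and convex, and the fibres of $\Phi$ are connected. If $\Phi$ is Bott at a point $x$, then $\Delta=\Delta_x$ near $\phi(x)$, and (1.1) holds at $x$.*

**Theorem D.** *Let $\Phi$ be proper and Bott. Then conclusions 1–3 of Theorem A hold if and only if the fibres of $\Phi$ are connected. This is the case if no $\phi^\xi$ has a critical point of index one.*

Theorem C allows curved moment sets, such as round balls. Condition (H) is sufficient; I do not claim that it is necessary.

### Method

The proof in [LS] uses a slice theorem for compact groups to reduce to the symplectic case. This is unavailable here, because $\mathfrak h_x$ may act transversally with real eigenvalues or with Jordan blocks. The main new tool is an estimate that is uniform in $\xi$ (Lemma 4.1). It lets us deform $\Phi$ to a quadratic model without changing the germ of its image.

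Several ideas are classical. The exclusion of index one is Atiyah's [At]; see [ST, Si] for recent Morse-theoretic connectedness results for integrable systems. The use of convex functions of the moment map follows Kirwan [Ki]. The principal face is modelled on [LMTW], and Lemma 3.1 is a form of the mountain pass index bound [Ho]. The quadratic model is that of Marle and Guillemin–Sternberg, and the deformation argument is a variant of the Moser–Mather method.

We use two known theorems. The first is the Tietze–Nakajima theorem (see [BK]): a closed, connected, locally convex subset of Euclidean space is convex.

The second is Sjamaar's local theorem ([Sj, Theorem 6.5]; see [Kn, Theorem 2.3]). In a symplectic Hamiltonian $G$-manifold, each orbit $G\cdot x$ has arbitrarily small invariant neighbourhoods that $\phi$ maps onto neighbourhoods of the apex in a fixed rational polyhedral cone with apex $\phi(x)$.

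Call a quadratic map $Q$ *controlled* if every $\beta$ in its image equals $Q(s)$ for some $s$ with $|s|^2\le \mathrm{const}\cdot|\beta|$. By homogeneity, Sjamaar's theorem gives the following.

**(F1)** The quadratic moment map of a symplectic representation of a compact connected group is controlled, and its image meets the chamber in a rational convex polyhedral cone.

**(F2)** If $H\subset G$ is closed and connected, with chamber $C_H$, then
$$\mathcal B(G,H)=\{(\mu,\beta)\in C\times C_H:\beta\in\mathrm{pr}_{\mathfrak h}(G\cdot\mu)\}$$
is a rational convex polyhedral cone.

For (F1), apply the theorem at the origin. For (F2), apply it at the zero section of the $G\times H$-manifold $T^*G$, using the chamber $C\times(-C_H)$.

## 2. Preliminaries

Near $x$, the manifold $X$ is the product of a disc in a leaf with a symplectic transversal $M$, and both $\omega$ and $\Phi$ are pulled back from $M$. The fields $\xi_M$ defined by $\iota(\xi_M)\omega=d\Phi^\xi$ generate a local $G$-action on $M$. It preserves $\omega$ and makes $\Phi$ equivariant. All local arguments take place on $M$.

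Write $\mathfrak g\cdot x=\{\xi_M(x):\xi\in\mathfrak g\}$. Then $\operatorname{im}d_x\Phi=\mathfrak h_x^\perp$ and $\ker d_x\Phi=(\mathfrak g\cdot x)^\omega$. For $\xi\in\mathfrak h_x$, let $A_\xi\in\mathfrak{sp}(T_xM)$ be the linearization of $\xi_M$ at $x$. This defines a representation of $\mathfrak h_x$, and the Hessian of $\Phi^\xi$ is $\omega(A_\xi\,\cdot,\cdot)$.

Call an operator $A$ *split* if $\ker A\cap\operatorname{im}A=0$. Equivalently, $t^2$ does not divide its minimal polynomial, so the property passes to invariant subquotients. Since $\operatorname{im}A_\xi=(\ker A_\xi)^\omega$, the second Bott condition says that $A_\xi$ is split.

If $A\in\mathfrak{sp}$ is semisimple with imaginary spectrum, it preserves a compatible complex structure. Hence $\omega(A\,\cdot,\cdot)$ has even index.

**Lemma 2.1.** *Suppose that each $\xi_M$ with $\xi\in\mathfrak h_x$ preserves a Riemannian metric near $x$. Then $\Phi$ is even Bott at $x$. This applies at clean points, and at all points in the situations of Corollary B.*

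*Proof.* In exponential coordinates, $\xi_M$ is the skew-symmetric linear field $A_\xi$. This proves the first assertion.

At a clean point, choose $M$ and its metric invariant under the compact group $G_x$, and note that $\mathfrak n_x$ acts trivially on $M$ near $x$. For a $G$-action with Riemannian null foliation, average a transverse metric over $G$. ∎

Thus Corollary B follows from Theorem A.

Replacing $\Phi$ by $\mathrm{Ad}_g\circ\Phi$ does not change $\phi$. So when working near $x$ we may assume that $\lambda=\Phi(x)\in C$. Let $\mathfrak l$ be the centralizer of $\lambda$; it contains $\mathfrak h_x$. Let $q_{\mathfrak l}$ be the map from $\mathfrak l$ to its chamber containing $C$. On a neighbourhood of $\lambda$ in $\mathfrak l$ we have $q=q_{\mathfrak l}$.

**Lemma 2.2 (cross-section).** *Near $x$, the set $Y=\Phi^{-1}(\mathfrak l)\subset M$ is a symplectic submanifold with $\mathfrak l$-moment map $\Phi|_Y$. The map $(\eta,y)\mapsto\exp(\eta)y$ is a local diffeomorphism $\mathfrak l^\perp\times Y\to M$ at $(0,x)$, and*
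$$\phi(\exp(\eta)y)=q_{\mathfrak l}(\Phi(y)).$$
*If $\Phi$ is Bott, or even Bott, at $x$, then so is $\Phi|_Y$.*

*Proof.* We have $d_x\Phi(\mathfrak l^\perp\cdot x)=[\mathfrak l^\perp,\lambda]=\mathfrak l^\perp$. So $\Phi$ is transverse to $\mathfrak l$, and $T_xY=(\mathfrak l^\perp\cdot x)^\omega$. On $\mathfrak l^\perp\cdot x$, the form $\omega$ is the nondegenerate form $\langle\lambda,[\cdot,\cdot]\rangle$. This gives the first two assertions.

Let $\xi\in\mathfrak h_x$, let $\mathfrak g_\xi$ be its centralizer, and let $Z$ be the zero manifold of $\xi_M$. Then $\Phi(Z)\subset\mathfrak g_\xi$, and $Z$ is $\mathfrak g_\xi$-invariant. Hence $\Phi|_Z:Z\to\mathfrak g_\xi$ is transverse to $\mathfrak g_\xi\cap\mathfrak l$ at $x$. So $Z\cap Y$ is a manifold with tangent space $\ker A_\xi\cap T_xY$. The restriction of $A_\xi$ to $T_xY$ is split.

Finally, $A_\xi$ acts on the $\omega$-orthogonal summand $\mathfrak l^\perp\cdot x$ as $\mathrm{ad}_\xi$. That summand therefore contributes an even number to the index. ∎

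**Proposition 2.3.** *For every transverse moment map there is an open face $\sigma$ of $C$ such that $X_\sigma$ is open, dense and connected. The map $\phi$ is smooth on $X_\sigma$.*

*Proof.* We first prove a claim. Let $\Psi\not\equiv0$ be a moment map for a compact semisimple Lie algebra $\mathfrak k$ on a connected symplectic manifold $Y$. Then $\Psi^{-1}(0)$ is covered by countably many submanifolds of codimension at least 2.

Suppose that at $y$ all the fields $\xi_Y$ vanish together with their linearizations. Let $K$ be the simply connected group of $\mathfrak k$, which is compact. By the monodromy principle, the local action extends to a homomorphism from $K$ to the group of germs of diffeomorphisms at $y$. If $\exp\xi=1$, then $\xi_Y$ generates a circle action near $y$ with trivial linearization, so $\xi_Y=0$ near $y$. Such $\xi$ span $\mathfrak k$. The set of these points $y$ is therefore open and closed. If it were all of $Y$, then $\Psi$ would be constant and central, hence zero. So it is empty.

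At a fixed point of $\mathfrak k$, some $A_\xi$ is thus nonzero. It is skew for a $K$-invariant inner product, so its rank is at least 2. Hence the fixed set lies locally in a submanifold of codimension 2.

At any other point, the rank of $d\Psi$ is the codimension of a proper subalgebra of $\mathfrak k$. This is at least 2, because the orthogonal complement of a codimension-one subalgebra would be central. The claim follows.

Now let $R\subset X$ be the open set of points with a neighbourhood that $\phi$ maps into a single open face. Let $x\notin R$, and let $\tau$ be the open face containing $\phi(x)$. Take $Y$ small and connected as in Lemma 2.2, and let $\Psi$ be the $[\mathfrak l,\mathfrak l]$-component of $\Phi|_Y$. Near $x$, the set $\phi^{-1}(\tau)$ is the product of a disc with $\Psi^{-1}(0)$, and $\Psi\not\equiv0$.

By the claim, $X\setminus R$ is covered by countably many submanifolds of codimension at least 2. By transversality, $R$ is dense and connected. Hence $\phi(R)$ lies in one open face $\sigma$, and $\phi(X)\subset\bar\sigma$. So $X_\sigma$ is open and equals $R$. Smoothness holds because $q$ is smooth on the submanifold $G\cdot\sigma$. ∎

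**Lemma 2.4.** *If $\Phi$ is Bott, then every $\phi^\xi$ is Morse–Bott, and (H) holds exactly when none of them has a critical point of index one. In particular, even Bott implies (H).*

*Proof.* Let $x\in X_\sigma$. In Lemma 2.2, $\Phi(Y)\subset\sigma$ is then central in $\mathfrak l$, and $\phi(\exp(\eta)y)=\Phi(y)$. So $\phi^\xi$ is Morse–Bott, with even index if $\Phi$ is even Bott.

Suppose that $x$ is critical, and put $A=A_\xi|_{T_xY}$. Differentiating $d\Phi(\xi_Y)=0$ at $x$ gives $\operatorname{im}A\subset\ker d_x\Phi$. Since $T_xY=\ker A\oplus\operatorname{im}A$, the index on $\ker d_x\phi$ equals the full index. A Morse–Bott critical point of index zero is a local minimum. ∎

**Lemma 2.5.** *If $\Phi$ is proper, then $\Phi(X)$ is $G$-invariant. The fibres of $\Phi$ are connected if and only if those of $\phi$ are.*

*Proof.* Using a complement to $\ker\omega$, choose vector fields $\xi_X$, linear in $\xi$, with $\iota(\xi_X)\omega=d\Phi^\xi$. They are $\Phi$-related to the adjoint vector fields, hence complete by properness. Their flows show that $\Phi(X)$ is invariant and that $\phi^{-1}(\lambda)\to G\cdot\lambda$ is a locally trivial bundle.

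The orbit $G\cdot\lambda$ is simply connected. So every open and closed subset of one fibre extends, by continuation through local trivializations, to an open and closed subset of the total space. Thus the total space is connected exactly when the fibre is. ∎

## 3. Convexity and connectedness

For a function $f$, let $\mathrm{Min}_c(f)$ be the set of local minima with value $c$. It is always open in $\{f\le c\}$.

**Lemma 3.1.** *Let $f$ be a smooth proper function on a connected manifold, bounded below. Suppose that every critical point is a local minimum or has Hessian of index at least 2. Then every set $\{f\le a\}$ is connected.*

*Proof.* A limit of local minima is critical with positive semidefinite Hessian, so it is a local minimum. Hence $\mathrm{Min}_c(f)$ is open and closed in $\{f\le c\}$. Its complement there is the closure of $\{f<c\}$.

We claim that each point $x$ of this closure has a neighbourhood whose intersection with $\{f<c\}$ is connected. This is clear unless $x$ is a critical point on level $c$. In that case choose coordinates $(u,v)\in D\times D'$ centred at $x$, with $D$ a closed 2-disc and $D'$ a small ball, such that $f$ is concave in $u$ and $f<c$ on $\partial D\times D'$. On any line, a concave function is nonincreasing in at least one direction from a given point. So every point of $D\times D'$ with $f<c$ is joined within $\{f<c\}$ to the connected set $\partial D\times D'$. This proves the claim.

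Consequently the closures of the components of $\{f<c\}$ are pairwise disjoint, and are open and closed in $\{f\le c\}$.

Let $p,p'\in\{f\le a\}$. Let $c$ be the infimum of the $t\ge a$ for which they lie in one component of $\{f\le t\}$. A decreasing intersection of compact connected sets is connected, so the infimum is attained. If $c>a$, the preceding paragraph puts $p$ and $p'$ in one component of $\{f<c\}$. A path joining them there has maximum below $c$, a contradiction. Thus $c=a$. ∎

**Proposition 3.2.** *If $\Phi$ is proper and satisfies (H), then $\Delta$ is closed and convex, and the fibres of $\Phi$ are connected.*

*Proof.* The map $\phi:X_\sigma\to\sigma$ is proper. Let $b:\sigma\to\mathbb R$ be smooth, convex, proper and bounded below. A critical point $x$ of $b\circ\phi$ is a critical point of $\phi^\xi$, where $\xi=\nabla b(\phi(x))$. By convexity,
$$b(\phi(y))-b(\phi(x))\ge\phi^\xi(y)-\phi^\xi(x).$$
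Moreover the Hessians of $b\circ\phi$ and $\phi^\xi$ agree on $\ker d_x\phi$. By (H), Lemma 3.1 applies to $b\circ\phi$.

Let $b_0(\mu)=|\mu|^2-\sum\log\alpha(\mu)$, where the sum is over the simple roots that are positive on $\sigma$. For an affine subspace $E\subset\mathfrak t$, take $b=b_0+n\operatorname{dist}(\cdot,E)^2$ and let $n\to\infty$. The sublevel sets are compact, connected and decreasing. So $\phi^{-1}(E\cap\{b_0\le a\})$ is connected for every $a$.

Taking $E$ to be a point shows that the fibres over $\sigma$ are connected. Taking $E$ to be a line shows that $\Delta\cap\sigma$ is convex. By properness, the preimage of a segment in $\Delta\cap\sigma$ is connected. Hence so is the preimage of any convex subset of $\sigma$.

Since $\phi$ is proper and $X_\sigma$ is dense, $\Delta=\overline{\Delta\cap\sigma}$ is closed and convex.

Let $\mu\in\Delta$ and $U_n=\phi^{-1}(B(\mu,1/n))$. The connected set $U_n\cap X_\sigma$ is dense in the open set $U_n$. So $\phi^{-1}(\mu)=\bigcap_n\overline{U_n}$ is connected. Now apply Lemma 2.5. ∎

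## 4. Deforming a moment map

**Lemma 4.1.** *Let $\mathfrak g$ act on a Riemannian manifold $P$, not necessarily by isometries. Let $\Psi:P\to\mathfrak g$ be smooth and equivariant, and let $p\in P$. Assume that whenever $\xi_P(p)=0$:*

- *the zero set $Z_\xi$ of $\xi_P$ is a submanifold near $p$;*
- *the linearization of $\xi_P$ induces an invertible operator on $T_pP/T_pZ_\xi$;*
- *$d_z\Psi^\xi=0$ for all $z\in Z_\xi$ near $p$.*

*Then there are a neighbourhood $U$ of $p$ and a constant $\Lambda$ such that*
$$|d_y\Psi^\xi|\le\Lambda\,|\xi_P(y)|\qquad\text{for all }y\in U\text{ and all }\xi\in\mathfrak g.$$

*Proof.* We first prove the estimate for $\xi$ in an abelian subalgebra $\mathfrak a$, by induction on $\dim\mathfrak a$. The case $\mathfrak a=0$ is trivial. If the estimate fails, there are $y_n\to p$ and $\xi_n\in\mathfrak a$ with
$$|d_{y_n}\Psi^{\xi_n}|>n\,|\xi_{n,P}(y_n)|.\tag{4.1}$$
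After rescaling and passing to a subsequence, $\xi_n=\xi+\eta_n$, where $|\xi|=1$, $\eta_n\in\mathfrak a'=\mathfrak a\cap\xi^\perp$ and $\eta_n\to0$. By (4.1), $\xi_P(p)=0$.

Choose coordinates $(z,u)$ centred at $p$ with $Z_\xi=\{u=0\}$. Write $y_n=(z_n,u_n)$ and $y_n'=(z_n,0)$. The field $\xi_{n,P}$ commutes with $\xi_P$, so it is tangent to $Z_\xi$. Its $u$-component at $y_n$ is therefore $D_nu_n$, where the matrices $D_n$ converge to the invertible normal linearization of $\xi_P$. Write $\lesssim$ for inequality up to a constant independent of large $n$. Then
$$|u_n|\lesssim|\xi_{n,P}(y_n)|.$$
Both $\xi_P$ and $d\Psi^\xi$ vanish at $y_n'$. The induction hypothesis for $\mathfrak a'$ gives
$$|d_{y_n}\Psi^{\xi_n}|\lesssim|d_{y_n'}\Psi^{\eta_n}|+|u_n|\lesssim|\eta_{n,P}(y_n')|+|u_n|=|\xi_{n,P}(y_n')|+|u_n|\lesssim|\xi_{n,P}(y_n)|.$$
This contradicts (4.1).

Now suppose that (4.1) holds with arbitrary $\xi_n\in\mathfrak g$. Choose $k_n\in G$ with $\xi_n\in\mathrm{Ad}_{k_n}\mathfrak t$, and assume $k_n\to k$. Then $g_n=kk_n^{-1}\to1$, so $g_n$ acts near $p$ through the local action. Replace $(y_n,\xi_n)$ by $(g_ny_n,\mathrm{Ad}_{g_n}\xi_n)$. By equivariance, both sides of (4.1) change by factors tending to 1. The new $\xi_n$ all lie in $\mathrm{Ad}_k\mathfrak t$, contradicting the abelian case. ∎

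Below, $B_\rho$ is the closed ball of radius $\rho$ about the origin.

**Proposition 4.2.** *Let $(\omega_t,\Phi_t)$, for $t$ near $t_0$, be a smooth family of symplectic forms and $\mathfrak g$-moment maps near $0\in\mathbb R^{2n}$, with $\Phi_t(0)=0$. Let $\xi_t$ be the Hamiltonian field of $\Phi_t^\xi$. Assume that whenever $\xi_{t_0}(0)=0$:*

- *the linearization $A$ of $\xi_{t_0}$ at $0$ is split;*
- *in some ball about $0$ independent of $t$, and for all $t\ne t_0$ near $t_0$, the zero set of $\xi_t$ is a submanifold of dimension $\dim\ker A$ containing $0$.*

*Then there is $\rho>0$ such that $\Phi_t(B_\rho)\subset\Phi_{t'}(B_{2\rho})$ for all $t,t'$ near $t_0$.*

*Proof.* We apply Lemma 4.1 at $p=(0,t_0)$, with $\xi_P=(\xi_t,0)$ and $\Psi(y,t)=\Phi_t(y)$.

To check its hypotheses, let $\xi_{t_0}(0)=0$. Let $\hat Z$ be the set where the $\operatorname{im}A$-component of $\xi_t(y)$ vanishes. By the implicit function theorem, in a small box $\hat Z$ is the graph of a map from (a ball in $\ker A$) $\times$ (an interval) to $\operatorname{im}A$.

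For $t\neq t_0$, the zero set of $\xi_t$ in the box is a nonempty closed submanifold of the connected slice $\hat Z_t$, of the same dimension. So it equals $\hat Z_t$. By continuity, $Z_\xi=\hat Z$ in the box. The normal linearization at $p$ is $A|_{\operatorname{im}A}$, which is invertible.

Each $\hat Z_t$ is a connected critical manifold of $\Phi_t^\xi$ through $0$, so $\Psi^\xi=0$ on $\hat Z$. Along $\hat Z$, the form $d\Psi^\xi$ therefore kills both $T\hat Z$ and the $y$-directions. Hence it vanishes.

Lemma 4.1 now gives $\rho$ and $\Lambda$ such that, on $B_{2\rho}$ and for $t$ near $t_0$,
$$|\partial_t\Phi_t^\xi(y)|\le\Lambda\,|d_y\Phi_t^\xi|\qquad\text{for all }\xi\in\mathfrak g.$$
So at each $(y,t)$ the linear functional $d_y\Phi_t^\xi\mapsto-\partial_t\Phi_t^\xi(y)$ is well defined and has norm at most $\Lambda$. It is represented by a vector $v$ with
$$|v|\le\Lambda,\qquad d_y\Phi_t(v)+\partial_t\Phi_t(y)=0.$$

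Let $y\in B_\rho$ and $\Lambda|t'-t|\le\rho$. Starting at $(y,t)$, take $k$ equal Euler steps to time $t'$, using such a vector $v$ at each step. The polygon stays in $B_{2\rho}$, and each step changes $\Psi$ by $O(k^{-2})$. Any limit point $y'$ of the endpoints as $k\to\infty$ satisfies $\Phi_{t'}(y')=\Phi_t(y)$. ∎

## 5. The quadratic model

**Proposition 5.1.** *Let $\mathfrak h\subset\mathfrak g$ be any subalgebra. Let $A:\mathfrak h\to\mathfrak{sp}(S)$ be a representation in which every $A_\xi$ is split, and define $Q:S\to\mathfrak h$ by $Q^\xi(s)=\frac12\omega(A_\xi s,s)$. Then $Q$ is controlled, and*
$$\Gamma=q\bigl(\mathfrak h^\perp+Q(S)\bigr)$$
*is a convex polyhedral cone.*

*Proof.* Write $\mathfrak h=\mathfrak k\oplus\mathfrak z$, with $\mathfrak k$ semisimple and $\mathfrak z$ central. The compact simply connected group $K$ of $\mathfrak k$ acts on $S$.

For $\zeta\in\mathfrak z$, let $A_\zeta=A^e_\zeta+A^h_\zeta+A^n_\zeta$ be the decomposition into elliptic, hyperbolic and nilpotent parts. These parts lie in $\mathfrak{sp}(S)$ and commute with each other and with $K$. They are linear in $\zeta$, because the $A_\zeta$ commute.

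*Step 1: removing the nilpotent part.* For $\xi=\kappa+\zeta\in\mathfrak k\oplus\mathfrak z$ put
$$A_\xi(t)=A_\kappa+A^e_\zeta+A^h_\zeta+tA^n_\zeta.$$
This is a family of representations, with quadratic moment maps $Q_t$ and $Q_1=Q$.

The semisimple part of $A_\xi$ is $A_\xi(0)$. Since $A_\xi$ is split, $A^n_\zeta$ vanishes on $\ker A_\xi(0)$. Hence every $A_\xi(t)$ is split, with kernel independent of $t$.

So Proposition 4.2 applies, for the compact Lie algebra $\mathfrak h$, at every $t_0$. By homogeneity, for $t,t'$ near $t_0$, each value $Q_t(s)$ equals $Q_{t'}(s')$ for some $s'$ with $|s'|\le2|s|$. By compactness of $[0,1]$, the maps $Q_1$ and $Q_0$ have the same image, and one is controlled if the other is. We may therefore assume $A^n=0$.

*Step 2: the hyperbolic part.* Let $T'$ be the torus obtained as the closure of $\{\exp A^e_\zeta:\zeta\in\mathfrak z\}$, and put $\hat K=K\times T'$. Let $\hat Q$ be the quadratic moment map of $\hat K$. By (F1), it is controlled and its image is $K\cdot\hat\Gamma$ for a convex polyhedral cone $\hat\Gamma$ in the chamber.

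The weights of $A^h$ give a $\hat K$-invariant, $\omega$-orthogonal decomposition
$$S=S_0\oplus\bigoplus_{j=1}^m(V_j\oplus V_j^*).$$
Here $A^h_\zeta$ is zero on $S_0$, and acts as $\langle a_j,\zeta\rangle$ on $V_j$ and as $-\langle a_j,\zeta\rangle$ on $V_j^*$, for some $a_j\in\mathfrak z$. Identify $V_j^*$ with $V_j$ by a $\hat K$-invariant inner product, and let $(u_j,v_j)$ be the corresponding components of $s$. Then
$$Q(s)=\ell(\hat Q(s))+\sum_j(u_j\cdot v_j)\,a_j,$$
where $\ell$ is the transpose of $\kappa+\zeta\mapsto(\kappa,A^e_\zeta)$.

The pair $(u_j,v_j)$ contributes $(\eta u_j)\cdot v_j$ to $\hat Q^\eta$. Since $\eta$ is skew, this depends only on $u_j\wedge v_j$.

We can prescribe $u_j\cdot v_j$ without changing $u_j\wedge v_j$. Write $u_j\wedge v_j=d\,e_1\wedge e_2$ with $e_1,e_2$ orthonormal, omitting $e_2$ if $d=0$. Given $c\in\mathbb R$, put $r=\sqrt{c^2+d^2}$ and
$$u'=r^{1/2}e_1,\qquad v'=r^{-1/2}(ce_1+de_2),$$
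with $u'=v'=0$ if $r=0$. Then $u'\wedge v'=u_j\wedge v_j$, $u'\cdot v'=c$ and $|u'|^2+|v'|^2=2r$.

It follows that $Q(S)=K\cdot\Gamma_{\mathfrak h}$, where $\Gamma_{\mathfrak h}=\ell(\hat\Gamma)+\operatorname{span}(a_j)$ is a convex polyhedral cone in the chamber of $\mathfrak h$.

By Carathéodory's theorem for cones, each $\beta\in\Gamma_{\mathfrak h}$ has a preimage of norm $O(|\beta|)$ in $\hat\Gamma\times\mathbb R^m$. Control of $\hat Q$ and the construction above then give $s$ with $Q(s)=\beta$ and $|s|^2=O(|\beta|)$. So $Q$ is controlled.

*Step 3: passing to $G$.* Let $\bar H\subset G$ be the closure of the connected subgroup with Lie algebra $\mathfrak h$. The image of $K$ in $G$ is compact, so $\operatorname{Lie}\bar H=\mathfrak h\oplus\mathfrak z'$ orthogonally, with $\mathfrak z'$ central. Therefore
$$\mathfrak h^\perp+Q(S)=(\operatorname{Lie}\bar H)^\perp+K\cdot(\Gamma_{\mathfrak h}+\mathfrak z').$$
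Thus $\Gamma$ is the projection to $C$ of $\mathcal B(G,\bar H)\cap\bigl(C\times(\Gamma_{\mathfrak h}+\mathfrak z')\bigr)$. By (F2), it is a convex polyhedral cone. ∎

## 6. The local theorem

Assume as before that $\lambda=\Phi(x)\in C$, with centralizer $\mathfrak l$. Define $Q_x:\ker d_x\Phi\to\mathfrak h_x$ by $Q_x^\xi(v)=\frac12\operatorname{Hess}_x\Phi^\xi(v,v)$, and put
$$\Delta_x=\lambda+q_{\mathfrak l}\bigl((\mathfrak l\cap\mathfrak h_x^\perp)+\operatorname{im}Q_x\bigr).\tag{6.1}$$

**Theorem 6.1.** *Let $\Phi$ be Bott at $x$. Then $\Delta_x$ is a convex polyhedral cone with apex $\phi(x)$, and there is $c>0$ such that for all small $r>0$*
$$\Delta_x\cap B(\phi(x),cr^2)\subset\phi(B(x,r))\subset\Delta_x.$$

*Proof.* By Lemma 2.2 we may replace $(M,\mathfrak g,\Phi)$ by $(Y,\mathfrak l,\Phi-\lambda)$. So assume that $\Phi(x)=0$. Put $\mathfrak h=\mathfrak h_x$ and $\mathfrak m=\mathfrak h^\perp$.

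*Coordinates.* We have $\mathfrak m\cdot x\subset\ker d_x\Phi=(\mathfrak m\cdot x)^\omega$. Choose a submanifold $\Sigma\ni x$ of $M$ whose tangent space is complementary to $\mathfrak m\cdot x$. Then
$$S=T_x\Sigma\cap\ker d_x\Phi\cong(\mathfrak m\cdot x)^\omega/(\mathfrak m\cdot x)$$
is a symplectic $\mathfrak h$-module on which every element acts by a split operator. Its quadratic moment map $Q$ is induced by $Q_x$. So $\Delta_x$ is the cone $\Gamma$ of Proposition 5.1.

The map $\nu=\mathrm{pr}_{\mathfrak m}\Phi|_\Sigma$ is a submersion at $x$. Complete it to coordinates $(\nu,s)\in\mathfrak m\times S$ on $\Sigma$, centred at $x$, with $d_xs|_S=\mathrm{id}$. Then
$$F:=\Phi|_\Sigma=\nu+R(\nu,s),$$
where $R$ is $\mathfrak h$-valued, $R(0)=0$, $dR(0)=0$, and $R(0,s)=Q(s)+O(|s|^3)$.

Use the chart $(m,\nu,s)\mapsto\exp(m)\cdot(\nu,s)$ on $M$, with $m\in\mathfrak m$. Let $\theta$ be the pullback of the Maurer–Cartan form $g^{-1}dg$ by $m\mapsto\exp m$. Then
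$$\Phi=\mathrm{Ad}_{\exp m}F,\qquad\omega=\omega|_\Sigma-d\langle F,\theta\rangle.$$
For the second formula, pull both sides back to $G\times\Sigma$ near $(1,x)$. They are left invariant, and at $g=1$ both take the value
$$\langle F,[\xi,\eta]\rangle+dF^\xi(w)-dF^\eta(v)+\omega(v,w)\tag{6.2}$$
on the tangent vectors $(\xi,v)$ and $(\eta,w)$.

*Rescaling.* Let $\delta_t(m,\nu,s)=(m,t^2\nu,ts)$. For $0<|t|\le1$ put
$$\Phi_t=t^{-2}\delta_t^*\Phi,\qquad\omega_t=t^{-2}\delta_t^*\omega.$$
The formulas above show that both extend smoothly to $t=0$, with
$$\Phi_0=\mathrm{Ad}_{\exp m}(\nu+Q(s)),\qquad\omega_0=\omega_S-d\langle\nu+Q(s),\theta\rangle.$$
At the origin, $\omega_0=\omega_S-\langle d\nu\wedge dm\rangle$ is nondegenerate. So for small $t$ we have a smooth family of symplectic forms and moment maps on a fixed ball, with $\Phi_t(0)=0$.

We check the hypotheses of Proposition 4.2 at $t_0=0$. The isotropy algebra of the origin is $\mathfrak h$ for every $t$. Let $\xi\in\mathfrak h$, and let $Z$ be the zero manifold of $\xi_M$ in a small ball. For $t\ne0$ we have $\xi_t=\delta_t^*\xi_M$. Since $\delta_t$ maps the ball into itself, the zero set of $\xi_t$ there is the manifold $\delta_t^{-1}Z$, of dimension $\dim\ker A_\xi$.

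For $t\neq0$, the linearization $A_t$ of $\xi_t$ at the origin is conjugate to $A_\xi$. So $A_0$ has the same characteristic polynomial as $A_\xi$, and $\operatorname{rank}A_0\le\operatorname{rank}A_\xi$. The rank of an operator is at least its number of nonzero eigenvalues, counted with multiplicity, with equality exactly when it is split. Hence $A_0$ is split and has the same rank as $A_\xi$.

Proposition 4.2 gives $\rho>0$ such that, for all small $t>0$,
$$\Phi_t(B_\rho)\subset\Phi_0(B_{2\rho}),\qquad\Phi_0(B_\rho)\subset\Phi_t(B_{2\rho}).$$

*Conclusion.* The first inclusion, for one fixed $t$, shows that $\phi$ maps the neighbourhood $\delta_tB_\rho$ of $x$ into $\Gamma$.

Since $Q$ is controlled and $|\nu+Q(s)|^2=|\nu|^2+|Q(s)|^2$, the set $q(\Phi_0(B_\rho))$ contains $\Gamma\cap B(0,c_0)$ for some $c_0>0$. Also
$$q(\Phi_t(m,\nu,s))=t^{-2}\phi(0,t^2\nu,ts).$$
So the second inclusion gives $\Gamma\cap B(0,c_0t^2)\subset\phi(B_{2\rho t})$ for all small $t$. ∎

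## 7. Proofs of the main theorems

Throughout this section $\Phi$ is proper. If (H) holds, or if $\Phi$ is Bott, then limits of local minima of $\phi^\xi$ in $X_\sigma$ are local minima. In either case,
$$\mathrm{Min}_c(\phi^\xi)\ \text{ is open and closed in }\ \{y\in X_\sigma:\phi^\xi(y)\le c\}.\tag{7.1}$$

**Lemma 7.1.** *Assume that (7.1) holds, that $\Delta$ is convex, and that the fibres of $\phi$ are connected. If $\Phi$ is Bott at $x$, then $\Delta=\Delta_x$ near $\phi(x)$, and (1.1) holds at $x$.*

*Proof.* By Theorem 6.1 there are an open set $U\ni x$ and an open ball $B$ about $\phi(x)$ with $\Delta_x\cap B\subset\phi(U)\subset\Delta_x$. It suffices to show that $\Delta\cap B\subset\Delta_x$.

Suppose not. Since $X_\sigma$ is dense, there are $\mu_0,\mu_1\in\Delta\cap\sigma\cap B$ with $\mu_0\in\Delta_x$ and $\mu_1\notin\Delta_x$. Let $\mu$ be the last point of the segment $[\mu_0,\mu_1]$ in $\Delta_x$. Some defining inequality $\langle\cdot,\xi\rangle\ge c$ of $\Delta_x$ is an equality at $\mu$ and fails at $\mu_1$.

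Choose $y\in U$ with $\phi(y)=\mu$. Then $y\in\mathrm{Min}_c(\phi^\xi)$. The set $\phi^{-1}([\mu,\mu_1])$ is connected, because it maps properly onto the segment with connected fibres. It lies in $\{\phi^\xi\le c\}$, so by (7.1) it lies in $\mathrm{Min}_c(\phi^\xi)$. This contradicts $\langle\mu_1,\xi\rangle<c$. ∎

**Proof of Theorem C.** Combine Proposition 3.2 with Lemmas 2.5 and 7.1. ∎

**Proof of Theorem D.** Assume that the fibres of $\Phi$, and hence those of $\phi$, are connected. By Lemma 7.1 it suffices to prove that $\Delta$ is convex.

Let $x\in X_\sigma$ and $\mu=\phi(x)$. Each of the finitely many inequalities $\langle\cdot-\mu,\xi\rangle\ge0$ defining $\Delta_x$ makes $x$ a local minimum of $\phi^\xi$. By (7.1), the whole fibre $\phi^{-1}(\mu)$ consists of local minima. By properness, the inequality holds on $\Delta$ near $\mu$. Together with Theorem 6.1, this shows that $\Delta=\Delta_x$ near $\mu$.

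Any two points of $\Delta\cap\sigma=\phi(X_\sigma)$ are joined by a path in that set. The convex hull $D$ of the path is a compact subset of $\sigma$. The set $\Delta\cap D$ is closed and locally convex, so its components are convex by the Tietze–Nakajima theorem. Hence $\Delta\cap\sigma$ is convex, and so is its closure $\Delta$.

The converse is trivial. The last assertion follows from Lemma 2.4 and Theorem C. ∎

**Proof of Theorem A.** Parts 1–3 follow from Lemmas 2.4 and 2.5 and Theorem C.

For part 4 we follow [LS]. By [LS, Corollary A.2], closedness of $N$ is equivalent to rationality of $\mathfrak n\cap\mathfrak t$, and also to rationality of $\mathfrak n\cap\mathfrak z(\mathfrak g)$.

If $\Delta$ is rational, then so is the space of $\xi\in\mathfrak t$ with $\langle\cdot,\xi\rangle$ constant on $\Delta$. Its intersection with $\mathfrak z(\mathfrak g)$ is $\mathfrak n\cap\mathfrak z(\mathfrak g)$. So $N$ is closed.

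Conversely, let $N$ be closed. Let $x$ be a clean point, translated so that $\lambda=\Phi(x)\in C$. A Morse–Bott function on a connected manifold is constant if it is constant on a nonempty open set. So $\mathfrak n_x=\mathfrak n$ and $\mathfrak h_x=\mathfrak g_x+\mathfrak n$. The values of $Q_x$ are orthogonal to the ideal $\mathfrak n$. Formula (6.1) therefore becomes
$$\Delta_x=\lambda+(\Gamma'\cap\mathfrak n^\perp),\qquad\Gamma'=q_{\mathfrak l}\bigl((\mathfrak l\cap\mathfrak g_x^\perp)+\mathrm{pr}_{\mathfrak g_x}\operatorname{im}Q_x\bigr).$$
The map $\mathrm{pr}_{\mathfrak g_x}Q_x$ descends to the moment map of the compact group $G_x^0$ on the symplectic module $S$ of Section 6. By (F1), and by (F2) for $G_x^0\subset G_\lambda$, the cone $\Gamma'$ is rational. Hence so is $\Delta_x$.

By hypothesis this accounts for all tangent cones of $\Delta$. In the compact case it accounts for those at the vertices, whose intersection is $\Delta$. ∎

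## 8. Examples and sharpness

Let $W$ be a compact connected presymplectic manifold. Let $F:W\to\mathfrak t$ be a transverse moment map for $\mathfrak t$, with values in the interior of $C$. Put
$$X=G\times W,\qquad\omega=\omega_W-d\langle F,g^{-1}dg\rangle.$$
Write $\xi=\xi_0+\xi_1\in\mathfrak t\oplus\mathfrak t^\perp$, and likewise for $\eta$. Then (6.2) becomes
$$\langle F,[\xi_1,\eta_1]\rangle+\omega_W(v+\xi_{0,W},\,w+\eta_{0,W}).$$
So $\omega$ has constant rank. Left multiplication is a free Hamiltonian $G$-action, with $\Phi(g,y)=\mathrm{Ad}_gF(y)$ and $\phi(g,y)=F(y)$.

If $(1,y)$ is critical for $\Phi^\xi$, then $\xi\in\mathfrak t$, and the critical set nearby is $G_\xi\times\operatorname{Crit}F^\xi$. The transverse linearization is the $\omega$-orthogonal sum of $\mathrm{ad}_\xi|_{\mathfrak t^\perp}$ and the linearization for $F^\xi$. Thus $\Phi$ inherits from $F$ each of the two Bott conditions, the parity of the indices, and (H).

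**Example 1: every polytope occurs.** Let $p_0,\dots,p_n$ lie in the interior of $C$. Take $W=\mathbb{CP}^n$ and $F=\sum|z_j|^2p_j/\sum|z_j|^2$. Theorem A applies, and $\Delta=\operatorname{conv}(p_j)$. In particular, irrational polytopes occur for every semisimple $G$ of rank at least 2. This is impossible for clean actions [LS, §2.13]. It also shows that part 4 of Theorem A needs an extra hypothesis.

**Example 2: hyperbolic isotropy.** Let $G=S^1$ and $W=\mathbb{CP}^2$, and take a Morse function with indices $0,2,4$. Compose it with a diffeomorphism so that its quadratic part at the saddle is $x_1y_1+x_2y_2$ in Darboux coordinates. The result $F$ is even Bott, and the linearization at the saddle has nonzero real eigenvalues.

For clean actions all these eigenvalues are imaginary. This persists under products, restriction to subgroups and pullback by submersions. So Theorem A covers actions that cannot be obtained from clean ones by those operations.

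**Example 3: balls and spheres.** Let $k=\dim\mathfrak t\ge1$ and $d\ge\max(k,2)$. Let $W=S^{d-1}\times\mathbb T^d$ be the unit cotangent bundle of the flat torus. Put $F(p,\vartheta)=p_0+\varepsilon\pi(p)$, where $p_0$ is interior to $C$, $\varepsilon>0$ is small, and $\pi:\mathbb R^d\to\mathbb R^k\cong\mathfrak t$ is the orthogonal projection. A nonconstant $F^\xi$ has only a minimum and a maximum. At the maximum, its index on $\ker dF$ is $d-k$.

- If $d\ge k+2$, Theorem C applies and $\Delta$ is a round ball. So (H) alone does not imply polyhedrality.
- If $d=k+1$, the generic fibre is disconnected. So the number 2 in (H) cannot be lowered.
- If $d=k=3$, all components are Morse–Bott of even index, but $\Delta$ is a sphere. So the second Bott condition cannot be dropped from Theorem A, and the index in (H) must be measured on $\ker d\phi$.

**Example 4: index one can destroy convexity.** Choose a Morse function $a\ge0$ on $S^2$ that equals $|z|^2/2$ on a Darboux disc $\{|z|^2/2<3\delta\}$ and has minimum value $\delta$ outside it. On a second sphere, let $b$ be a rotation moment map with minimum $0$ and maximum greater than $3\delta$.

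Near the point $a=b=0$ of $S^2\times S^2$, the pair $(a,b)$ generates a torus action. Let $W$ be the equivariant blow-up of size $2\delta$ at that point, and let $G=\mathbb T^2$. The induced map $F=(a,b)$ is Bott: it is a torus moment map near the exceptional sphere, and a product of Morse functions elsewhere. Its image contains $(\delta,0)$ and $(0,2\delta)$ but not their midpoint. So the Bott condition alone does not imply convexity.
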